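\documentclass[preprint,prd,aps]{revtex4-2}
\usepackage{amsmath,slashed}
\def\lp{\lambda'_{i11}}
\def\xb{\bar x}
\def\cF{{\cal F}}
\def\cN{{\cal N}}
\def\cQ{{\cal Q}}
\def\GeV{\,\mbox{GeV}}

\begin{document}

\title{Neutron Electric Dipole Moment at Two Loops from Bilinear and Trilinear R-parity Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate two-loop contributions to the neutron electric dipole moment proportional to the product of a bilinear R-parity violating parameter and the coupling $\lp$. Such products have previously been treated at one loop. With the first-family squarks decoupled, we give the complete two-loop quark dipoles at large $\tan\beta$ and leading order in electroweak symmetry breaking. They come from stop, chargino and neutralino loops. We add the top loop for arbitrary $\tan\beta$. It escapes the CKM suppression of the one-loop result, and for TeV scalar masses it gives a chromoelectric dipole about $10^3$ times larger. The neutron limit on ${\rm Im}(B_i^*\lp)$ improves by a factor of several hundred, to about $13\GeV^2$. The combination $\mu_i^*\lp$ is shown to give a dipole moment that survives when the gluino and the first-family squarks are arbitrarily heavy.
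\end{abstract}
\maketitle

\section{Introduction}

The electric dipole moment (EDM) of the neutron is among the sharpest tests of CP violation beyond the Standard Model. In supersymmetry without R parity, the trilinear R-parity violating (RPV) couplings alone first contribute to it at two loops \cite{two}. Keum and Kong \cite{KK}, and Choi, Chun and Hwang \cite{CCH}, found that a bilinear and a trilinear parameter together contribute at one loop. Ref.~\cite{KK} traced the gluino, chargino and neutralino diagrams to the combination $\mu_i^*\lp$. Chiou, Kong and Vaidya \cite{CKV} completed the one-loop analysis with the quark-scalar diagrams, which involve the soft bilinears $B_i$.

Both one-loop results carry a suppression that is special to that order. The $\mu_i^*\lp$ term needs a first-family squark and vanishes when the squark is heavy. The $B_i^*\lp$ term reaches the top Yukawa coupling only through the factor $|V_{td}|^2\simeq7\times10^{-5}$. Neither suppression is required at two loops. The two-loop RPV calculations \cite{two,YSK}, including the recent recalculation by Altmannshofer, Dev, Soni and Xu \cite{ADSX}, leave the bilinear parameters out. To our knowledge the mixed two-loop terms have not been calculated. We calculate them here, and find that they give the leading dipole for $B_i^*\lp$, and for $\mu_i^*\lp$ when the squarks are heavy.

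The diagrams are of the Barr-Zee type \cite{BZ}. Their R-parity conserving relatives are well known, with top \cite{BZ,glue}, stop \cite{CKP} and chargino-neutralino \cite{cha,LPR} loops. Our choice of gauge is taken from Li, Profumo and Ramsey-Musolf \cite{LPR}, and the generic loop vertices agree with earlier ones \cite{Ili,ADSX}. The new results are the RPV dipoles in Eqs.~(\ref{topg}), (\ref{topa}), (\ref{stopg}), (\ref{stopa}) and (\ref{chi}), the completeness of the last three at large $\tan\beta$, and the limits that follow.

We assume that a Peccei-Quinn mechanism removes $\bar\theta$. Only the $d$ quark acquires dipoles at the order considered, and the QCD sum rule of Ref.~\cite{PR} gives
\begin{equation}\label{dn}
d_n=(1\pm0.5)\,\bigl(0.7\,d_d+0.55\,e\,\tilde d_d\bigr)
\end{equation}
in terms of its electric and chromoelectric moments at 1 GeV. The experimental limit is \cite{exp}
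\[
|d_n|<1.8\times10^{-26}\,e\,\mbox{cm}\qquad(90\%\ \mbox{C.L.}) .
\]

Section II fixes the notation and the approximations, and Sec.~III gives the scalar propagators. The two-loop dipoles are derived in Sec.~IV and evaluated in Sec.~V. We conclude in Sec.~VI. The Appendix contains the calculation of the inner loops.

\section{Formulation and Notation}

We use the single-VEV parametrization \cite{SVP}, with the conventions of Ref.~\cite{KK}. Of the four doublets $L_\alpha$ ($\alpha=0,\dots,3$), only $L_0$ has a vacuum expectation value. We write $H_u$ as the row $(h_u^0,-h_u^+)$, so that $H_u^\dagger$ transforms like $L_\alpha$. The terms we need are
\begin{align}
W&=-\mu_\alpha H_uL_\alpha+y_t\,H_uQ_3U_3^c+\lambda'_{\alpha11}\,\epsilon_{ab}L^a_\alpha Q_1^bD_1^c ,\nonumber\\
V_{\rm soft}&\supset\tilde L^\dagger\tilde m_L^2\tilde L+\Bigl[-B_\alpha H_u\tilde L_\alpha+y_tA_t\,H_u\tilde Q_3\tilde U_3^c+\tfrac12M_a\chi^a\chi^a+{\rm h.c.}\Bigr].
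\end{align}
Here $\chi^a$ are the electroweak gauginos, with masses $M_{1,2}$ and couplings $g_a=g',g$. The quark masses and the VEVs $v_0=v\cos\beta$ and $v_u=v\sin\beta$ are real, with $v=246\GeV$. All other parameters may be complex.

Two interactions of the scalars $\tilde L_\alpha$ will be central:
\begin{equation}\label{ends}
{\cal L}_E\supset\sqrt2\,g_a\,\tilde L_\alpha^\dagger T^aL_\alpha\,\chi^a-y_t\,\mu_\alpha^*\,\tilde L_\alpha^\dagger\tilde Q_3\tilde U_3^c+{\rm h.c.}
\end{equation}
The second is the cross term in $|\partial W/\partial H_u|^2$. For the bino, $T^a=-\frac12$.

We work in Euclidean space, with Hermitian $\gamma_\mu$, $\sigma_{\mu\nu}=\frac i2[\gamma_\mu,\gamma_\nu]$, and $D_\mu=\partial_\mu-ieQA_\mu-ig_s{\cal G}_\mu$. The dipole coefficients are defined by
\begin{equation}
{\cal L}_E=\tfrac12\,\bar d_R\,\sigma_{\mu\nu}\bigl(c_\gamma\,eF_{\mu\nu}+c_g\,g_s{\cal G}_{\mu\nu}\bigr)d_L+{\rm h.c.}
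\end{equation}
Up to a common sign, $d_d=e\,{\rm Im}\,c_\gamma$ and $\tilde d_d={\rm Im}\,c_g$.

The calculation is made under the following conditions.
\begin{enumerate}
\item We keep terms linear in $\lp$ and linear in the RPV bilinears. Other trilinear RPV couplings are set to zero.
\item The first-family squarks are decoupled. If they are not, the one-loop result of Ref.~\cite{KK} is to be added, and the extra two-loop diagrams are corrections to it.
\item Yukawa couplings other than $y_t$, their $A$ terms and CKM mixing are neglected. This also removes the four-fermion operators from Higgs-slepton exchange with light fermions. Dropping $y_b$ and $y_\tau$ is adequate for $\tan\beta$ well below $m_t/m_b$.
\end{enumerate}

\section{Slepton and Higgs masses}

The condition $\langle\tilde L_i\rangle=0$ reads \cite{SVP}
\begin{equation}\label{tad}
B_i\tan\beta=\tilde m^2_{L_{0i}}+\mu_0^*\mu_i ,
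\end{equation}
so two of the three bilinears are independent. Introduce the doublets
\begin{equation}
\Phi=\cos\beta\,\tilde L_0+\sin\beta\,H_u^\dagger,\qquad
\Phi'=\sin\beta\,\tilde L_0-\cos\beta\,H_u^\dagger ,
\end{equation}
of which only $\Phi$ has a VEV. By Eq.~(\ref{tad}), the slepton-Higgs mixing in the potential is
\begin{equation}
B_i^*\,\tilde L_i^\dagger\bigl(\tan\beta\,\tilde L_0-H_u^\dagger\bigr)+{\rm h.c.}
=b_i^*\,\tilde L_i^\dagger\Phi'+{\rm h.c.},\qquad b_i\equiv\frac{B_i}{\cos\beta}.
\end{equation}
The $D$ terms add no such mixing, since $\langle\tilde L_i\rangle=0$.

Let $s$ be the squared Euclidean momentum and $m_i$ the slepton masses. A slepton emitted at the $\lp$ vertex turns into $\Phi'$ with amplitude $-b_i^*/(s+m_i^2)$. Thus $\Phi'$ has an effective coupling to $Q_1D_1^c$ equal to $-\tan\beta\,\Gamma(s)$, where
\begin{equation}\label{Gam}
\Gamma(s)=\frac1{\sin\beta}\sum_i\frac{B_i^*\lp}{s+m_i^2}.
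\end{equation}
For $\cos\beta\to0$ at fixed $b_i$ we have $\Phi'=\tilde L_0$. We shall then need the combination
\begin{equation}\label{Lam}
\Lambda(s)=\sum_{i,\alpha}\lp\,\langle\tilde L_i\tilde L_\alpha^\dagger\rangle\,\mu_\alpha^*
=\sum_i\frac{\lp}{s+m_i^2}\left[\mu_i^*-\frac{b_i^*\mu_0^*}{s+m_A^2}\right].
\end{equation}
If the slepton mass matrix is not diagonal, $1/(s+m_i^2)$ is replaced by the matrix inverse.

The light Higgs boson also contributes. Write $\Phi^0=(v+h+iG^0)/\sqrt2$ and $\Phi'^0=(H+iA)/\sqrt2$. The neutral mass terms are
\begin{equation}
\tfrac12m_A^2(H^2+A^2)+\tfrac12M_Z^2(\cos2\beta\,h+\sin2\beta\,H)^2+\tfrac12\delta\,(\sin\beta\,h-\cos\beta\,H)^2 .
\end{equation}
Here $\delta$ is the usual radiative correction to the $H_u$ entry, which brings $m_h$ to 125 GeV. These terms obey
\[
{\cal M}^2_{hH}+\cot\beta\,{\cal M}^2_{hh}=M_Z^2\cos2\beta\,\cot\beta
\]
for any $\delta$. Inverting the $2\times2$ matrix $s+{\cal M}^2$ therefore gives
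\begin{equation}\label{hH}
\bigl\langle H\,(h-\cot\beta\,H)\bigr\rangle=-\cot\beta\;\frac{s+M_Z^2\cos2\beta}{(s+m_h^2)(s+m_H^2)},
\end{equation}
where $m_h$ and $m_H$ are the mass eigenvalues.

\section{Contributions to neutron EDM at 2-loop}

\subsection{General Structure}

We treat the external photon or gluon as a constant background $\cF_{\mu\nu}$, with its gauge coupling included. We use the background-field Landau gauge, in which every quantum vector field satisfies $D_\mu V_\mu=0$. There is then no vector-Goldstone mixing and no $W$-Goldstone-photon vertex.

Consider first $\cos\beta=0$ at fixed $b_i$, and follow the scalar line leaving the $\lp$ vertex. In this limit $B_\alpha$ and $v_0$ vanish. The mass terms, gauge couplings and quartic couplings then conserve the number of $\tilde L_\alpha$ scalars, so the line can end only on one of the two vertices in Eq.~(\ref{ends}). A gaugino cannot join the quark line without a first-family squark. The scalar line therefore ends on a closed loop, made either of third-family squarks or of gauginos, Higgsinos and leptons.

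If this loop is attached to the scalar line alone, it forms a tadpole. Tadpoles cancel by the condition $\langle\tilde L_i\rangle=0$, and Lorentz invariance forbids a tadpole linear in $\cF_{\mu\nu}$. The closed loop must thus have a second internal leg reaching the quark line, where only gauge couplings are available. This uses up both loops. Hence \emph{at $\cos\beta=0$ the two Barr-Zee classes of Secs.~IV\,C and IV\,D are the complete two-loop result}. At order $\cot\beta$ the line can also end on a top loop, which we treat in Sec.~IV\,B.

All three classes share the same outer loop. Let a scalar $\phi$ couple as $Y\phi\,\bar d_Rf_L$, with $f=d$ or $u$. Let the vector $V$ couple to $d_L\to f_L$ with strength $g_L$ and to $d_R$ with strength $g_R$. Only one duality component of $\cF$ enters $\sigma\cF\,d_L$, so we may choose $\sigma\cF=\sigma\cF P_L$. As shown in the Appendix, the inner loop then gives
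\begin{equation}\label{vertex}
{\cal L}_E\supset\phi^\dagger\,\Pi(-\partial^2)\,\cF_{\mu\nu}\,\partial_\mu V_\nu
\end{equation}
and no term of zeroth order in $\cF$. The outer propagators can therefore be taken free, and the external momenta zero. Attaching $V$ on either side of the Yukawa vertex gives
\[
\delta{\cal L}_E=iY\int\!\frac{d^4q}{(2\pi)^4}\,
\frac{\Pi(q^2)\,\cF_{\mu\nu}q_\mu}{q^2(q^2+m_\phi^2)(q^2+M_V^2)}\;
\bar d_R\bigl(g_L\slashed q\gamma_\nu-g_R\gamma_\nu\slashed q\bigr)d_L .
\]
After the angular average, with $\gamma_\mu\gamma_\nu\cF_{\mu\nu}=-i\sigma\cF$, this is a dipole with coefficient
\begin{equation}\label{outer}
c=\frac{Y(g_L+g_R)}{32\pi^2}\int_0^\infty\!ds\;\frac{s\,\Pi(s)}{(s+m_\phi^2)(s+M_V^2)} .
\end{equation}

For the inner loop, take two fermions of masses $m_{1,2}$ and charges $Q_{1,2}$, with
\[
{\cal L}_E\supset\phi^\dagger\bar\psi_2(y_LP_L+y_RP_R)\psi_1-i\bar\psi_1\slashed V(G_LP_L+G_RP_R)\psi_2 .
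\]
Define $\xb=1-x$, $w=x\xb$ and $\Delta=xm_1^2+\xb m_2^2+ws$. All $x$ integrals run from 0 to 1. The result is
\begin{align}\label{PiF}
\Pi=-\frac1{8\pi^2}\int\!dx\,\frac{xQ_1+\xb Q_2}{\Delta}\Bigl\{&m_1x\bigl[(1+x)y_LG_R-\xb\,y_RG_L\bigr]\nonumber\\
&+m_2\xb\bigl[(1+\xb)y_LG_L-x\,y_RG_R\bigr]\Bigr\}.
\end{align}
For two scalars with coupling $\kappa\,\phi^\dagger\varphi_2^\dagger\varphi_1$ and gauge coupling $G$, it is
\begin{equation}\label{PiS}
\Pi=-\frac{\kappa G}{8\pi^2}\int\!dx\,\frac{w\,(xQ_1+\xb Q_2)}{\Delta}.
\end{equation}
For a single fermion of mass $m$ and charge $Q$, with $G=(G_L+G_R)/2$, Eq.~(\ref{PiF}) reduces to
\begin{equation}\label{PiD}
\Pi=-\frac{QGm}{4\pi^2}\int\!dx\,\frac{(1-w)\,y_L-w\,y_R}{m^2+ws}.
\end{equation}
For a gluon background and a color-triplet loop, the product $(g_L+g_R)\,QG$ is replaced by $2g_s\cdot\frac12g_s=g_s^2$.

These formulae pass three checks. With $y_L=0$ they reproduce the photon, $W$ and gluon results for trilinear RPV in Eqs.~(29), (31) and (32) of Ref.~\cite{ADSX}, including the relative signs. The weights $x(1+x)$ and $x\xb$ agree with the charged Higgs result in Eq.~(22) of Ref.~\cite{Ili}. Finally, for a degenerate supermultiplet with $y_L=0$ and two scalars with $\kappa=my_R$, Eqs.~(\ref{PiS}) and (\ref{PiD}) cancel, as unbroken supersymmetry requires \cite{FR}.

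\subsection{Top Contributions}

The top quark couples through $y_t\,\bar t_RH_uQ_3$. Its scalar coupling is $(m_t/v)(h-\cot\beta\,H)$, and its coupling to $A$ has $y_L=-y_R=i(m_t/v)\cot\beta$. By Eq.~(\ref{PiD}), these come with weights $1-2w$ and $1$, respectively. At the other end of the scalar line, the $d$ quark couples to $-\tan\beta\,\Gamma\,(H+iA)/\sqrt2$.

Using Eq.~(\ref{hH}), all the neutral scalars combine into $m_t\Gamma P/(\sqrt2\,v)$, with
\begin{equation}
P=(1-2w)\,\frac{s+M_Z^2\cos2\beta}{(s+m_h^2)(s+m_H^2)}+\frac1{s+m_A^2}.
\end{equation}
Equation~(\ref{outer}) then gives the chromoelectric coefficient
\begin{equation}\label{topg}
c_g^{\,t}=-\cN g_s^2\int_0^\infty\!ds\,\Gamma(s)\int\!dx\,\frac{P}{m_t^2+ws},
\qquad\cN\equiv\frac{\sqrt2\,m_t^2}{(16\pi^2)^2\,v}.
\end{equation}

For the electric coefficient, photon exchange replaces $g_s^2$ by $2e^2Q_d\cdot3Q_t^2=-\frac89e^2$. For $Z$ exchange the replacement is $-\zeta\,s/(s+M_Z^2)$, where
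\[
\zeta=\tfrac1{36}(g^2+g'^2)(3-8\sin^2\!\theta_W)(3-4\sin^2\!\theta_W).
\]
For $W$ exchange we use Eq.~(\ref{PiF}) with
\begin{gather*}
\psi_1=b,\qquad\psi_2=t,\qquad y_L=-\sqrt2\,(m_t/v)\cot\beta,\\
G_L=g_L=g/\sqrt2,\qquad Y=+\tan\beta\,\Gamma .
\end{gather*}
The sign of $Y$ is reversed by the $SU(2)$ contraction. The sum is
\begin{align}\label{topa}
c_\gamma^{\,t}=\cN\int_0^\infty\!ds\,\Gamma(s)\int\!dx\,\Biggl\{&\Bigl[\frac89e^2+\frac{\zeta\,s}{s+M_Z^2}\Bigr]\frac P{m_t^2+ws}\nonumber\\
&+\frac{3g^2}2\,\frac s{(s+M_W^2)(s+m_{H^\pm}^2)}\,\frac{(\frac23-x)(2-x)}{m_t^2+xs}\Biggr\}.
\end{align}
In $\Gamma$, the sneutrino mass is used in the first line and the charged slepton mass in the second. No expansion in $m_t$, $M_W$, $M_Z$ or $\cot\beta$ has been made.

The $\cot\beta$ of the top coupling has cancelled against the $1/\cos\beta$ in $b_i$. For a given $B_i$, the result therefore depends only weakly on $\tan\beta$. The heavy doublet couples to the loop through $y_L$, which produces a squared logarithm of $m_A/m_t$. The quark loops of trilinear RPV couple through $y_R$ and have only a single logarithm \cite{YSK}.

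\subsection{Stop Contributions}

In this subsection and the next we set $\cos\beta=0$ and work to first order in $v$. The exchanged vectors can then be taken as the massless hypercharge, $W^3$ and $W^\pm$ bosons. Their couplings are collected in Table~\ref{tab1}.

\begin{table}[h]
\caption{\label{tab1}Outer-loop factors and inner-loop group factors for an external photon. The squark columns give $3G(xQ_1+\xb Q_2)$ for a current carried by $\tilde Q_3$ or $\tilde t_R$. The last three columns are defined in Eq.~(\ref{K}).}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$V$&$Y(g_L+g_R)/\lp$&$\tilde Q_3$&$\tilde t_R$&$K_D$ (wino)&$K_A$ (wino)&$K_D$ (bino)\\ \hline
hypercharge&$-g'/6$&$g'/3$&$4g'/3$&$g'/4$&0&0\\
$W^3$&$-g/2$&$g$&0&$g/4$&$g/2$&0\\
$W^\pm$&$-\frac g{\sqrt2}$&$\frac{g(2-3x)}{\sqrt2}$&0&$\frac{gx}{4\sqrt2}$&$\frac{g(\xb-x)}{2\sqrt2}$&$-\frac{gx}{4\sqrt2}$
\end{tabular}
\end{ruledtabular}
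\end{table}

The stop vertex in Eq.~(\ref{ends}) has $\kappa=-y_t\mu_\alpha^*$. The loop closes with one insertion of the $LR$ mixing $m_tA_t^*$. An off-diagonal mass insertion turns a function of the squared masses into its divided difference. Let $p$ be the squared mass of the species that carries the current, and $r$ that of the species it mixes with. An insertion on line 2 replaces $1/\Delta$ by
\begin{gather}
\frac1{p-r}\left[\frac1{p+ws}-\frac1{xp+\xb r+ws}\right]=-E(p,r),\nonumber\\
E(p,r)=\frac{\xb}{(p+ws)(xp+\xb r+ws)} .\label{E}
\end{gather}
An insertion on line 1 gives the same with $x\leftrightarrow\xb$.

The current is carried either by $\tilde Q_3$, with the insertion on line 2, or by $\tilde t_R$, with the insertion on line 1. Write $E_Q=E(m_{\tilde Q_3}^2,m_{\tilde U_3}^2)$ and $E_U=E(m_{\tilde U_3}^2,m_{\tilde Q_3}^2)$. Equations~(\ref{Lam}), (\ref{outer}) and (\ref{PiS}), with Table~\ref{tab1}, give
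\begin{align}
c_g^{\,\tilde t}&=-\cN g_s^2A_t^*\int_0^\infty\!ds\,\Lambda(s)\int\!dx\;w\,(E_Q+E_U),\label{stopg}\\
c_\gamma^{\,\tilde t}&=\cN A_t^*\int_0^\infty\!ds\,\Lambda(s)\int\!dx\;w\Bigl[\Bigl(\frac32g^2\xb+\frac{g'^2}{18}\Bigr)E_Q+\frac29g'^2E_U\Bigr].\label{stopa}
\end{align}
These do not vanish at $B_i=0$, because the sleptons couple directly to the stops through $\mu_i$.

\subsection{Charginolike and Neutralinolike Contributions}

The gaugino vertex in Eq.~(\ref{ends}) is of the $y_L$ type. In Eq.~(\ref{PiF}), the term $m_1y_LG_R$ is the term $m_2y_LG_L$ for the charge-conjugate pair. We may therefore keep only the latter, with weight $\xb(1+\xb)$, and sum over ordered pairs of Weyl fermions. This treats Dirac and Majorana states alike. If ${\cal M}$ is the Weyl mass matrix and ${\cal H}={\cal M}^\dagger{\cal M}$, line 1 carries a function of ${\cal H}$, and line 2 carries a function of ${\cal H}$ times ${\cal M}^\dagger$.

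With $n=(1,0)^T$ and $\tilde h$ the Higgsino in $H_u$, the mass terms are
\[
-\mu_\alpha\,\tilde hL_\alpha+\tfrac12M_a\chi^a\chi^a-g_av\,\chi^a\,\tilde hT^an .
\]
To first order in $v$, the off-diagonal entries of ${\cal H}$ are
\begin{equation}
{\cal H}_{L_\alpha\chi^a}=g_av\,\mu_\alpha^*\,T^an,\qquad
{\cal H}_{\chi^a\tilde h}=-g_av\,M_a^*\,T^an .
\end{equation}
The factor ${\cal M}^\dagger$ on line 2 supplies $M_a^*$ in the first case and $-\mu_\alpha^*$ in the second. Every term is thus proportional to $g_av\,\mu_\alpha^*M_a^*$. Only the combination of the $L_\alpha$ with mass $|\mu_0|$ propagates in the loop.

There are four terms, since the current is carried by a doublet or by a wino, and the insertion lies on line 1 or line 2. Moving the insertion to line 1 reverses the fermion flow through the current. This changes the signs of both the charge and the generator, and reverses their order. After $x\leftrightarrow\xb$, the line-1 term therefore equals the line-2 term with weight $x(1+x)$ in place of $\xb(1+\xb)$. The two weights add to $2(1-w)$, and we find
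\begin{equation}\label{Pichi}
\Pi=\frac{\sqrt2\,v\,\mu_\alpha^*}{4\pi^2}\sum_{\rm bino,\,wino}g_a^2M_a^*\int\!dx\,(1-w)
\Bigl[K_D\,E(|\mu_0|^2,|M_a|^2)+K_A\,E(|M_a|^2,|\mu_0|^2)\Bigr].
\end{equation}
The group factors are the components along $\phi$ of
\begin{equation}\label{K}
K_D=T^a\bigl(x\cQ G+\xb G\cQ\bigr)T^an,\qquad
K_A=T^aT^bn\,\bigl(x\cQ G+\xb G\cQ\bigr)_{ab}.
\end{equation}
Here $\cQ$ is the electric charge and $G$ is the generator of $V$, including its coupling. They act on the lepton doublet in $K_D$ and on the wino triplet in $K_A$. The entries of Table~\ref{tab1} follow from $T^aXT^a=\frac12{\rm tr}X-\frac14X$ and the triplet generators $(t^c)_{ab}=-i\epsilon_{cab}$.

Summing over the three vectors in Eq.~(\ref{outer}), we obtain
\begin{align}\label{chi}
c_\gamma^{\,\chi}=-\frac{\sqrt2\,g^2v}{4(16\pi^2)^2}&\int_0^\infty\!ds\,\Lambda(s)\int\!dx\,(1-w)
\Bigl\{M_2^*\Bigl[g^2(1+x)+\frac{g'^2}3\Bigr]E(|\mu_0|^2,|M_2|^2)\nonumber\\
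&+4g^2M_2^*\,\xb\,E(|M_2|^2,|\mu_0|^2)-g'^2M_1^*\,x\,E(|\mu_0|^2,|M_1|^2)\Bigr\}.
\end{align}
The loop is colorless and has no term of zeroth order in $\cF$, so $c_g^{\,\chi}=0$. Equation~(\ref{chi}) contains no squark or gluino mass.

As a check, take $V$ to be the photon, so that $K_D=K_A=e/2$ for the wino, and set $s=0$ and $\alpha=0$. The two $E$ functions then add, after symmetrizing in $x$, to $1/|M_2\mu_0|^2$. Equation~(\ref{Pichi}) becomes
\[
\Pi(0)=-\frac{5e}{24\pi^2}\,\frac{\partial}{\partial\phi^\dagger}\ln\Bigl(M_2\mu_0-\frac{g^2v}{\sqrt2}\,\phi^\dagger\Bigr)\Big|_{\phi=0}.
\]
The argument of the logarithm is the determinant of the chargino mass matrix. This is what Eq.~(\ref{PiD}) gives directly when $y_L/m$ is summed over the charginos.

\section{Numerical estimates}

We now set the slepton, heavy Higgs and stop masses, and $\mu_0$, $M_1$, $M_2$ and $A_t$, equal to a common real value $M$. All numbers below follow from the closed forms given here.

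For the top loop, let $L=\ln(M^2/m_t^2)$. For $m_t\ll M$,
\begin{align*}
M^2\!\int_0^\infty\!\frac{ds}{s+M^2}\int\!dx\,\frac{\{1,\;w\}}{m_t^2+ws}&\to\Bigl\{L^2+\frac{\pi^2}3,\;\;L-2\Bigr\},\\
M^2\!\int_0^\infty\!\frac{ds}{s+M^2}\int\!dx\,\frac{\{1,\;x,\;x^2\}}{m_t^2+xs}&\to\Bigl\{\frac{L^2}2+\frac{\pi^2}3,\;\;L-1,\;\;\frac L2-\frac14\Bigr\}.
\end{align*}
The second heavy propagator is obtained by applying $-\partial/\partial M^2$. Dropping the masses in the vector propagators of Eq.~(\ref{topa}), we find
\begin{equation}
\{c_g^{\,t},\;c_\gamma^{\,t}\}=\cN\,\frac{B_i^*\lp}{M^4\sin\beta}
\Bigl\{-g_s^2\,{\cal T},\;\;\Bigl(\frac{g^2}4+\frac{5g'^2}{36}\Bigr){\cal T}+\frac32g^2\,{\cal T}_W\Bigr\},
\end{equation}
where
\begin{align}
{\cal T}&=2L^2-6L+6+\frac{2\pi^2}3-2\,\frac{m_h^2-M_Z^2\cos2\beta}{m_t^2}\,f\!\left(\frac{m_t^2}{m_h^2}\right),\nonumber\\
{\cal T}_W&=\frac23L^2-\frac72L+\frac{55}{12}+\frac{4\pi^2}9 ,\qquad
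f(z)=\frac z2\int\!dx\,\frac{1-2w}{w-z}\ln\frac wz .
\end{align}
The last term of ${\cal T}$ comes from light Higgs exchange.

For the superpartner loops at $B_i=0$, the $s$ integral gives $j(w)/M^4$, with $j=(w-1-\ln w)/(1-w)^2$. In terms of $C=-\int dx\,\ln w/(1-w)=2.344$, the required moments are
\[
\int\!dx\,(1-w)j=C-1,\qquad\int\!dx\,w(1-w)j=C-\tfrac{13}6,\qquad\int\!dx\,wj=1-\tfrac C3 .
\]
They lead to
\begin{align}
c_\gamma^{\,\chi}&=-\frac{\sqrt2\,g^2v}{4(16\pi^2)^2}\,\frac{\mu_i^*\lp}{M^3}\Bigl[g^2\Bigl(4-\frac C2\Bigr)+g'^2\Bigl(2-\frac{5C}6\Bigr)\Bigr],\\
\{c_g^{\,\tilde t},\;c_\gamma^{\,\tilde t}\}&=\cN\,\frac{\mu_i^*\lp}{M^3}\Bigl\{-g_s^2\Bigl(1-\frac C3\Bigr),\;\;g^2\Bigl(\frac{7C}4-4\Bigr)+\frac{5g'^2}{36}\Bigl(1-\frac C3\Bigr)\Bigr\}.
\end{align}

For comparison we expand the one-loop formulae of Refs.~\cite{KK,CKV} at the same point. The charged-scalar loop gives, up to an overall sign,
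\begin{equation}
\{c_g,\;c_\gamma\}_{\rm 1\mbox{-}loop}=\frac{\sqrt2}{16\pi^2v}\,\frac{B_i^*\lp}{M^4\sin\beta}\sum_{q=c,t}|V_{qd}|^2m_q^2\Bigl\{L_q-\frac52,\;\;\frac23L_q-\frac76\Bigr\},
\end{equation}
with $L_q=\ln(M^2/m_q^2)$. For a first-family squark mass $m_{\tilde q}$ far above the gaugino masses, the leading squark diagram is the chargino one:
\begin{equation}\label{one}
|c_\gamma|_{\rm 1\mbox{-}loop}=\frac{g^2}{16\pi^2}\,\frac v{\sqrt2}\,\frac{|\mu_i^*\lp|}{M\,m_{\tilde q}^2}.
\end{equation}

Leading-order QCD evolution \cite{DFMS} from $m_t$ to 1 GeV takes $c_g\to\eta c_g$ and $c_\gamma\to\eta^2c_\gamma+\frac83(\eta-\eta^2)c_g$. Here $\eta\simeq0.89$ is the product of the factors $[\alpha_s({\rm high})/\alpha_s({\rm low})]^{2/(33-2n_f)}$. We neglect the running above $m_t$. The central value of Eq.~(\ref{dn}) becomes
\begin{equation}
|d_n|=e\,\bigl|{\rm Im}\,(0.55\,c_\gamma+0.67\,c_g)\bigr| .
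\end{equation}

We take $M=1$ TeV, $\tan\beta=5$, $m_t=160\GeV$, $g_s^2=1.36$, $g^2=0.42$ and $g'^2=0.13$. Then $f=0.96$, ${\cal T}=15.7$ and ${\cal T}_W=5.1$. For the one-loop term we use $|V_{td}|=0.0086$, $|V_{cd}|=0.225$ and $m_c=0.6\GeV$. The results are in Table~\ref{tab2}.

\begin{table}[h]
\caption{\label{tab2}Dipoles in units of $10^{-27}$ cm, per GeV$^2$ of $B_i^*\lp/\sin\beta$ (upper part) or per GeV of $\mu_i^*\lp$ at $B_i=0$ (lower part). One-loop entries are magnitudes. The last column is the limit on the imaginary part of that combination from the given contribution alone.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Contribution&$c_g$&$c_\gamma$&$|d_n|/e$&Limit\\ \hline
1-loop, charged scalar&0.0018&0.0019&0.0022&$8\times10^3\GeV^2$\\
2-loop, top&$-2.5$&$0.60$&1.3&$13\GeV^2$\\ \hline
1-loop, chargino, $m_{\tilde q}=100$ TeV&$\simeq0$&0.91&0.50&$36\GeV$\\
2-loop, chargino and neutralino&0&$-35$&19&$0.95\GeV$\\
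2-loop, stop&$-35$&$5.4$&20&$0.9\GeV$
\end{tabular}
\end{ruledtabular}
\end{table}

The two-loop chromoelectric dipole from $B_i^*\lp$ is about 1400 times the one-loop value. The neutron limit becomes
\begin{equation}\label{limB}
\bigl|{\rm Im}\,(B_i^*\lp)\bigr|\lesssim13\GeV^2 ,
\end{equation}
about 600 times stronger than the one-loop limit with the same masses and data. The $b_i$ term in $\Lambda$ changes this by less than about 7\% for each superpartner loop, since $M^2/(s+M^2)\le1$. With the smaller chromoelectric matrix element used in Ref.~\cite{ADSX}, $d_n=0.73\,d_d+0.20\,e\tilde d_d$, the limit is about $30\GeV^2$ and the gain is about 300.

For $\mu_i^*\lp$ at $B_i=0$, the two-loop chargino and neutralino term exceeds Eq.~(\ref{one}) when $m_{\tilde q}\gtrsim16M$. The stop term is of similar size, and adds or subtracts according to the phase of $A_t$ relative to $M_2$. Setting $B_i=0$, however, requires a cancellation in Eq.~(\ref{tad}). If instead the soft masses have no off-diagonal entry, $\tilde m^2_{L_{0i}}=0$, then $B_i^*=\mu_0\mu_i^*\cot\beta$ and the top loop applies. At our reference point it gives
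\begin{equation}\label{limmu}
\bigl|{\rm Im}\,(\mu_i^*\lp)\bigr|\lesssim0.07\GeV .
\end{equation}
This overtakes the one-loop limit at $m_{\tilde q}$ of roughly 4 TeV, and is about 500 times stronger at $m_{\tilde q}=100$ TeV.

Neutrino masses constrain the bilinears separately. At the reference point, the tree-level mass $M_Z^2\cos^2\!\beta\,|\mu_i|^2/M^3$ is below 0.1 eV only for $|\mu_i|\lesssim0.02\GeV$. This is stronger than Eq.~(\ref{limmu}), and with $\tilde m^2_{L_{0i}}=0$ it leaves room for $|d_n|$ up to about $5\times10^{-27}|\lp|\,e\,$cm. The parameter $B_i$ enters neutrino masses only through loops \cite{GH}. The rough estimate $m_\nu\sim g^2M_Z^2|B_i|^2/(16\pi^2M^5)$ allows $|B_i|\sim10^2\GeV^2$. Equation~(\ref{limB}) thus reaches the allowed region for $|\lp|\gtrsim0.1$, which the one-loop limit does not.

The limits assume no cancellation against other sources of CP violation, and their largest uncertainty is hadronic. At order $\cot\beta$ we have calculated only the top loop. The omitted terms are the loops of electroweak bosons and sleptons, and the $\cot\beta$ corrections to Eqs.~(\ref{stopg}), (\ref{stopa}) and (\ref{chi}). None combines the coupling $g_s^2y_t^2$ with a squared logarithm. We expect them to be at the ten percent level, but this is an estimate. Higher-order QCD effects and corrections in $m_t^2/M^2$ to the closed forms are also omitted.

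\section{Conclusion}

We have extended the calculation of the neutron EDM from products of bilinear and trilinear RPV parameters to two loops. With heavy first-family squarks, the result at large $\tan\beta$ consists of the stop loop and the chargino-neutralino loop. Both depend on the RPV parameters only through the function $\Lambda(s)$ of Eq.~(\ref{Lam}). The top loop, given for any $\tan\beta$, depends on them only through $\Gamma(s)$ of Eq.~(\ref{Gam}).

The one-loop formulae miss the leading dipole in two cases. For $B_i^*\lp$, the two-loop top contribution is larger by two to three orders of magnitude at TeV masses, whatever the squark spectrum. For $\mu_i^*\lp$, the EDM does not disappear as the gluino and first-family squarks decouple. It approaches a value set by the slepton, Higgs, stop and electroweak gaugino masses. The one-loop limits on $B_i^*\lambda'_{i21}$ and $B_i^*\lambda'_{i31}$ \cite{CCH,CKV} are not improved by the flavor-diagonal diagrams considered here.

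\appendix
\section{Notes on the inner loops}

Place the scalar vertex at the origin and the vector vertex at $z$. Use the Fock-Schwinger gauge for the background, ${\cal A}_\nu(z)=\frac12z_\mu\cF_{\mu\nu}$. Both propagators have one end at the origin, so their phase factors equal one. Write $\Xi=\sigma_{\mu\nu}\cF_{\mu\nu}=\Xi P_L$. From $\slashed D^2=D^2-\frac12Q\,\Xi$, the fermion propagator to first order in $\cF$ is
\begin{equation}
S(k)=\frac{m-i\slashed k}{k^2+m^2}-\frac Q4\,\frac{\{m-i\slashed k,\;\Xi\}}{(k^2+m^2)^2}.
\end{equation}
With $y=y_LP_L+y_RP_R$ and $G=G_LP_L+G_RP_R$, the coefficient of $\phi^\dagger V_\nu$ is
\begin{equation}
-i\int\!\frac{d^4k}{(2\pi)^4}\,{\rm tr}\bigl[y\,S_1(k+q)\,\gamma_\nu G\,S_2(k)\bigr].
\end{equation}
Introducing a Feynman parameter replaces $k$ by $-xq$ and $k+q$ by $\xb q$ in the numerators.

At zeroth order in $\Xi$ the coefficient is $iq_\nu\,p(s)$, where
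\begin{gather}
p(s)={\rm const}-\frac i{8\pi^2}\int\!dx\;u(x)\ln\Delta,\nonumber\\
u(x)=\xb m_2(y_LG_L+y_RG_R)-xm_1(y_LG_R+y_RG_L).
\end{gather}
This term couples to $\partial_\nu V_\nu$. The gauge condition $D_\nu V_\nu=0$ gives
\[
\partial_\nu V_\nu=\tfrac i2(Q_1-Q_2)\,z_\mu\cF_{\mu\nu}V_\nu ,
\]
so the term is really of first order in $\cF$. In momentum space $z_\mu\to-i\partial/\partial q_\mu$. The divergent constant drops out, and the contribution to $\Pi$ is $-i(Q_1-Q_2)\,p'(s)$.

The terms linear in $\Xi$ are finite. They need the traces
\[
{\rm tr}[\Xi\gamma_\nu\slashed q]=-{\rm tr}[\Xi\slashed q\gamma_\nu]=8i\,q_\mu\cF_{\mu\nu}.
\]
Squaring the propagator of line 1 or line 2 gives the integral $\int dx\,\{x,\xb\}/(16\pi^2\Delta)$. Altogether,
\[
\Pi=-\frac1{8\pi^2}\int\!dx\,\frac{n_0+n_1+n_2}{\Delta},
\]
with
\begin{align}
n_0&=(Q_1-Q_2)\,w\,u(x),\nonumber\\
n_1&=xQ_1\bigl[2xm_1\,y_LG_R+\xb m_2(y_LG_L-y_RG_R)\bigr],\nonumber\\
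n_2&=\xb Q_2\bigl[2\xb m_2\,y_LG_L+xm_1(y_LG_R-y_RG_L)\bigr].
\end{align}
The coefficient of each of the four coupling products contains the factor $xQ_1+\xb Q_2$, and the sum is Eq.~(\ref{PiF}).

For scalars the propagators have no term linear in $\cF$. The current vertex is $iGV_\nu(\varphi_1^\dagger D_\nu\varphi_2-D_\nu\varphi_1^\dagger\,\varphi_2)$. Its ordinary derivatives give
\[
p(s)=\frac{i\kappa G}{16\pi^2}\int\!dx\,(1-2x)\ln\Delta ,
\]
which is treated as above. Its background part multiplies the scalar bubble by $-i(Q_1+Q_2){\cal A}_\nu(z)$. The two contributions add to
\begin{equation}
\Pi=-\frac{\kappa G}{16\pi^2}\int\!dx\,\frac w\Delta\bigl[(Q_1+Q_2)-(Q_1-Q_2)(1-2x)\bigr],
\end{equation}
which is Eq.~(\ref{PiS}).

\begin{thebibliography}{99}
\bibitem{two} R.M. Godbole, S. Pakvasa, S.D. Rindani, and X. Tata, Phys. Rev. D {\bf 61}, 113003 (2000); S.A. Abel, A. Dedes, and H.K. Dreiner, JHEP {\bf 05}, 013 (2000); D. Chang, W.-F. Chang, M. Frank, and W.-Y. Keung, Phys. Rev. D {\bf 62}, 095002 (2000).
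\bibitem{KK} Y.-Y. Keum and O.C.W. Kong, hep-ph/0101113; Phys. Rev. Lett. {\bf 86}, 393 (2001).
\bibitem{CCH} K. Choi, E.J. Chun, and K. Hwang, Phys. Rev. D {\bf 63}, 013002 (2000).
\bibitem{CKV} C.-C. Chiou, O.C.W. Kong, and R.D. Vaidya, arXiv:0705.3939.
\bibitem{YSK} N. Yamanaka, T. Sato, and T. Kubota, arXiv:1202.0106 and arXiv:1212.6833; N. Yamanaka, arXiv:1208.4521 and arXiv:1212.5800.
\bibitem{ADSX} W. Altmannshofer, P.S.B. Dev, A. Soni, and F. Xu, arXiv:2507.23722.
\bibitem{BZ} S.M. Barr and A. Zee, Phys. Rev. Lett. {\bf 65}, 21 (1990).
\bibitem{glue} J.F. Gunion and D. Wyler, Phys. Lett. B {\bf 248}, 170 (1990); D. Chang, W.-Y. Keung, and T.C. Yuan, Phys. Lett. B {\bf 251}, 608 (1990).
\bibitem{CKP} D. Chang, W.-Y. Keung, and A. Pilaftsis, Phys. Rev. Lett. {\bf 82}, 900 (1999).
\bibitem{cha} D. Chang, W.-F. Chang, and W.-Y. Keung, Phys. Rev. D {\bf 66}, 116008 (2002); A. Pilaftsis, Nucl. Phys. B {\bf 644}, 263 (2002).
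\bibitem{LPR} Y. Li, S. Profumo, and M. Ramsey-Musolf, arXiv:0806.2693.
\bibitem{Ili} V. Ilisie, arXiv:1502.04199.
\bibitem{PR} M. Pospelov and A. Ritz, Phys. Rev. D {\bf 63}, 073015 (2001).
\bibitem{exp} C. Abel {\it et al.}, Phys. Rev. Lett. {\bf 124}, 081803 (2020).
\bibitem{SVP} M. Bisset, O.C.W. Kong, C. Macesanu, and L.H. Orr, Phys. Lett. B {\bf 430}, 274 (1998); O.C.W. Kong, JHEP {\bf 09}, 037 (2000).
\bibitem{FR} S. Ferrara and E. Remiddi, Phys. Lett. B {\bf 53}, 347 (1974).
\bibitem{DFMS} G. Degrassi, E. Franco, S. Marchetti, and L. Silvestrini, JHEP {\bf 11}, 044 (2005).
\bibitem{GH} Y. Grossman and H.E. Haber, hep-ph/9906310.
\end{thebibliography}

\end{document}
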